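\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\eps}{\epsilon}

\title{Mean-field limits through multiple firing events\\ in integrate-and-fire networks with finite jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
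Large networks of leaky integrate-and-fire neurons with synaptic jumps of fixed size are commonly described by a population density equation of transport-jump type. With fast synapses and strong excitation this equation blows up, while the network produces multiple firing events in which a positive fraction of the neurons spikes at once. We prove that the network has a deterministic limit through these events, and we identify it. The result covers any number of excitatory and inhibitory populations with a refractory state and strongly connected excitation. It holds for all coupling strengths and whenever the synaptic time constants vanish in fixed ratios, at any speed. No transversality is assumed at the beginning or at the end of an event. The limit is the unique solution of a vector-valued buffer problem posed in a changed time, and it agrees with the classical solution as long as the latter exists. Uniqueness comes from the alignment of small buffers with a Perron eigenvector. We also construct periodic solutions with nearly complete synchrony. Finally, we show that in the presence of inhibition the size of an event depends on the ratios of the synaptic time constants, which do not appear in the classical equation.
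\end{abstract}

\section{Introduction}

\subsection{Background}

This work concerns the large-size limit of networks of leaky integrate-and-fire neurons that interact through kicks of fixed size. The voltage of a neuron relaxes toward zero and jumps whenever a kick arrives. The neuron fires when a jump takes it to the threshold $1$ or beyond. Each spike sends kicks to a random set of neurons, whose mean size $J$ does not depend on the size of the network.

The population density method of Omurtag, Knight and Sirovich \cite{OKS} and of Nykamp and Tranchina \cite{NT} replaces such a network by an equation for the voltage density $p$. For one excitatory population with jump size $h$ and external kick rate $\nu$, it reads
\begin{equation}\label{eq:OKS}
\partial_tp=\partial_v(vp)+(\nu+Jr)\big(p(t,v-h)-p(t,v)\big)+\text{reset term},\qquad v<1 .
\end{equation}
The firing rate $r$ is determined by $r=(\nu+Jr)m$, where $m=\int_{1-h}^1p\dd v$. Hence
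\[
r=\frac{\nu m}{1-Jm},
\]
and the equation loses its meaning when $Jm$ reaches $1$.

Dumont and Henry \cite{DH1} proved that \eqref{eq:OKS} is globally well posed when $J<1$, or when transmission delays have a bounded density. In \cite{DH2} they showed that, with instantaneous reset, every solution blows up if the coupling and the drive are strong enough. They interpreted the blowup as a Dirac mass in the firing rate. Dumont and Gabriel \cite{DG} built measure solutions for $J<1$ and studied the steady states. None of these works goes past a blowup.

\subsection{Motivation}

Finite networks do not stop at a blowup. They produce cascades of spikes, called multiple firing events, which have been proposed as a mechanism for cortical rhythms \cite{RY,LCY}. Neurons are strongly correlated during such an event, so the usual derivation of \eqref{eq:OKS} does not apply; see \cite{ZNZR,DTXZ} for discussions and computational approaches. This leaves two questions. Does the network have a deterministic limit through multiple firing events? If so, which equation describes it?

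Answers are available for two neighboring classes of models. For excitatory networks with finitely many voltage levels and no leak, DeVille and Peskin \cite{DP} introduced a mean-field system with bursts, which is analyzed for two levels in \cite{DPS,DZ}. For Brownian neurons with excitatory kicks of size $O(1/N)$, blowup was discovered in \cite{CCP}, and physical solutions were obtained as limit points of the network in \cite{DIRT}. Continuations of diffusive models by time change are constructed in \cite{DouZhou,TW,PT}.

In these works a cascade is resolved by a single scalar criterion. That is no longer possible when several kinds of synapses compete. Excitatory and inhibitory kicks then wait in different pools and are delivered at different rates, as in the Markov model of Li, Chariker and Young \cite{LCY}. To our knowledge, no limit theorem past blowup was known for leaky neurons with finite jumps, even for one population.

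\subsection{Results}

We answer both questions for networks with pools of pending kicks and exponential refractory periods, two features that we take from \cite{LCY}.

A neuron has a state in $\mathbb S=(-\infty,1)\cup\{\partial\}$, where $\partial$ is the refractory state. A \emph{kick map} is a function $\phi(v)=\beta v+h$ with $0<\beta\le1$ and $h\in\R$. This includes both additive and conductance-based jumps. A kick moves $v$ to $\phi(v)$ if $\phi(v)<1$. Otherwise the neuron fires and moves to $\partial$. Kicks have no effect on the state $\partial$.

\begin{definition}\label{def:data}
A \emph{network} is specified by the following data.
\begin{itemize}
\item A finite set of populations, each excitatory or inhibitory. In population $a$, voltages obey $\dot v=-g_av$ between kicks, and refractory neurons move to $v_a\in(0,1)$ at rate $\gamma_a$. Each neuron receives external kicks at rate $\nu_a$, with a map $\phi_a$ such that $\phi_a(0)<1<\phi_a(1)$. The constants $g_a,\gamma_a,\nu_a$ are positive and finite.
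\item Synapse types $k=1,\dots,d$. Type $k$ goes from population $\pre(k)$ to population $\post(k)$. It has a mean number of targets $J_k>0$, a relative speed $\kappa_k>0$ and a kick map $\phi_k$. We require $\phi_k(1)>1$ if $\pre(k)$ is excitatory, and $\phi_k(1)\le1$ otherwise.
\end{itemize}
\end{definition}

Let $\mu=(\mu^a)$ be a family of laws on $\mathbb S$. We write $K_a$ and $K_k$ for the actions of the kicks on measures, and $\mathcal L_a$ for the forward generator of leak and recovery. The probabilities that a kick causes a spike are
\[
m_a=\mu^a\{v<1:\phi_a(v)\ge1\},\qquad m_k=\mu^{\post(k)}\{v<1:\phi_k(v)\ge1\}.
\]
Define a vector $b=b(\mu)$ and a matrix $M=M(\mu)$ by
\[
b_k=J_k\,\nu_{\pre(k)}\,m_{\pre(k)},\qquad M_{kl}=J_k\,m_l\,\mathbb 1_{\{\pre(k)=\post(l)\}} .
\]
The \emph{population density equation} with synaptic time scale $\eps\ge0$ is
\begin{subequations}\label{eq:PDE}
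\begin{align}
\partial_t\mu^a&=\mathcal L_a\mu^a+\nu_a(K_a-I)\mu^a+\sum_{\post(k)=a}z_k(K_k-I)\mu^a,\label{eq:PDEa}\\
\eps\,\dot z_k&=\kappa_k\,(b+Mz-z)_k ,\label{eq:PDEb}
\end{align}
\end{subequations}
with $z(0)=0$ if $\eps>0$. A \emph{classical solution} is a solution with $\eps=0$ and with $z\ge0$ locally integrable. Equation \eqref{eq:OKS} is the case $\eps=0$, $d=1$. In general, $z=(I-M)^{-1}b$ as long as the spectral radius satisfies $\rho(M)<1$.

\begin{assumption}\label{ass}
Let $\cC$ be the set of synapse types from an excitatory population to an excitatory population.
\begin{enumerate}
\item[(A1)] The set $\cC$ is not empty, and it forms a strongly connected directed graph on the excitatory populations.
\item[(A2)] Each initial law $\mu_0^a$ has a density $p_0^a$ on $(-\infty,1)$, and $(1+|v|)p_0^a(v)$ is bounded. An atom at $\partial$ is allowed.
\item[(A3)] Either $p_0^a>0$ a.e.\ on $(0,1)$ for every excitatory $a$, or $\cC=\{k\}$ and $\phi_k=\phi_{\post(k)}$.
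\end{enumerate}
\end{assumption}

This assumption is in force throughout. It places no restriction on the $J_k$, and it allows $\rho(M)\ge1$ at time zero.

A \emph{clock} is a map $U=(U_0,\dots,U_d):\R_+\to\R_+^{1+d}$ with nondecreasing components such that $\sum_jU_j(\sigma)=\sigma$. Clocks are Lipschitz. We write
\[
T=U_0,\qquad U'=(\theta_0,\theta),\qquad \theta\in\R_+^d .
\]
Here $T(\sigma)$ is the physical time, and $U_k(\sigma)$ is the mean number of kicks of type $k$ received by a neuron of $\post(k)$. For a given clock, \eqref{eq:PDEa} becomes a linear equation in the variable $\sigma$ (Section~\ref{sec:driven}). We denote its solution by $\mu_\sigma[U]$, and the mean number of spikes of a neuron of population $a$ by $G_a[U](\sigma)$. Below, $|\cdot|$ is the $\ell^1$ norm.

\begin{definition}\label{def:phys}
A clock $U$ is \emph{physical} if the buffers
\begin{equation}\label{eq:buffers}
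y_k=\kappa_k\big(J_k\,G_{\pre(k)}[U]-U_k\big),\qquad k=1,\dots,d,
\end{equation}
are nonnegative, and if
\begin{equation}\label{eq:rule}
\theta_0=0,\qquad \theta=y/|y|\qquad\text{a.e. on }\{y\ne0\}.
\end{equation}
Set $\Phi(t)=\sup\{\sigma:T(\sigma)\le t\}$ and $\Phi(0^-)=0$. The associated \emph{physical solution} is
\[
\bar\mu_t=\mu_{\Phi(t)}[U],\qquad F_a(t)=G_a[U](\Phi(t)),\qquad F_a(0^-)=0.
\]
A \emph{burst} is a jump of $\Phi$.
\end{definition}

Thus physical time stops while a positive mass of kicks is pending, and the pools are served in proportion to their weighted contents.

\begin{theorem}\label{th:wp}
There is exactly one physical clock. The physical solution has the following properties.
\begin{enumerate}
\item[(i)] It is defined for all $t\ge0$, and $\Phi(t)=t+\sum_kJ_kF_{\pre(k)}(t)$. The jumps of each $F_a$ are at most $1$.
\item[(ii)] It coincides with any classical solution on the interval of existence of the latter.
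\item[(iii)] On an open set of times of full Lebesgue measure, it is a classical solution and $\rho(M)<1$.
\end{enumerate}
\end{theorem}

The second theorem shows that this solution is the limit of the network. The network with $N$ neurons per population and time scale $\eps\ge0$ is described in Section~\ref{sec:finite}. Let $\bar\mu^{N,a}_t$ be its empirical measures, and let $NF^N_a(t)$ be the number of spikes of population $a$ in $[0,t]$. We use the Kolmogorov-type norm
\[
\|\mu\|_0=|\mu(\{\partial\})|+\sup_{x\le1}|\mu((-\infty,x))| .
\]

\begin{theorem}\label{th:limit}
Let $t$ be any time other than the countably many burst times.
\begin{enumerate}
\item[(i)] For every sequence $\eps_N\ge0$ with $\eps_N\to0$, and for every $a$,
\[
\|\bar\mu^{N,a}_t-\bar\mu^a_t\|_0+|F^N_a(t)-F_a(t)|\longrightarrow0\quad\text{in probability}.
\]
\item[(ii)] For $\eps>0$, equation \eqref{eq:PDE} has a unique global solution. As $\eps\downarrow0$, its value at time $t$ converges to $\bar\mu_t$ in $\|\cdot\|_0$.
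\end{enumerate}
\end{theorem}

In the changed time $\sigma$ the convergence is locally uniform, so it also describes the interior of the bursts. Bursts do occur and can recur forever: Theorem~\ref{th:periodic} gives periodic solutions in which almost all neurons fire together. Proposition~\ref{prop:kappa} shows that the size of a burst can depend on the $\kappa_k$. Hence no continuation rule based only on the classical equation can be correct for all networks with inhibition.

\begin{remark}
The scope of these results is limited in three ways.
\begin{enumerate}
\item The refractory period can be arbitrarily short, but not zero. We do not treat the instantaneous reset of \cite{DH2,DG}, for which a burst would create atoms in the voltage distribution.
\item As in \cite{DP,DG,LCY}, the targets of each spike are drawn afresh. We do not treat a frozen sparse graph.
\item We do not give a rate of convergence.
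\end{enumerate}
\end{remark}

\subsection{Methodology and innovation}

Unfolding a blowup by a clock that counts activity is an idea of Dou and Zhou \cite{DouZhou} and of Taillefumier and Whitman \cite{TW}. For a diffusive model, \cite{TW} and Papadopoulos and Taillefumier \cite{PT} specify physical time as a running supremum, and \cite{PT} derives this rule from a buffer that conserves interactions. We use both devices. For $d=1$, Definition~\ref{def:phys} reduces to an equation of the same form, namely \eqref{eq:sup} below.

For $d>1$ the rule \eqref{eq:rule} is not a reflection on a half-line. It involves the field $y/|y|$, which is singular exactly where bursts begin and end. Our main step is a uniqueness theorem for this problem. We show that a buffer leaving zero points in the direction of a Perron eigenvector, up to an error of order $|y|$. In the difference of two solutions, the singular term then involves a matrix from which the Perron eigenvalue has been removed. At a critical time, this matrix is dissipative in a suitable norm. The argument uses no information on how the Perron eigenvalue crosses zero, so it covers tangencies and accumulations of bursts.

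To pass to the limit in the network, we write each neuron as a function of its own noise and of the common random clock. Clocks form a compact set, so a law of large numbers holds uniformly over all of them. No asymptotic independence has to be proved inside a cascade.

\subsection{Structure of the manuscript}

Section~\ref{sec:model} describes the finite network and the linear equation driven by a clock. Section~\ref{sec:TC} states an abstract buffer problem and proves uniqueness. Section~\ref{sec:reg} obtains existence from positive synaptic time scales and proves Theorem~\ref{th:wp}. Section~\ref{sec:limit} treats the large-network limit. Section~\ref{sec:comp} contains the results on periodic bursts, on synaptic speeds and on slow-fast systems. Section~\ref{sec:proofs} collects the proofs of three lemmas.

\section{Background on networks with finite jumps}\label{sec:model}

This section introduces the two stochastic objects that we compare. Section~\ref{sec:finite} defines the network, and Section~\ref{sec:driven} defines a single neuron subjected to a prescribed clock.

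\subsection{Finite-size stochastic model}\label{sec:finite}

Each population has $N$ neurons. Their initial states are independent, with law $\mu_0^a$ in population $a$. Neurons leak, recover and receive independent Poisson external kicks as in Definition~\ref{def:data}.

For each type $k$ there is a pool of $H_k$ pending kicks, with $H_k=0$ initially. When a neuron of population $a$ fires, each pool with $\pre(k)=a$ receives an independent Poisson number of kicks with mean $J_k$. A kick that leaves pool $k$ is delivered to a uniformly chosen neuron of $\post(k)$. The timing depends on $\eps$.
\begin{itemize}
\item If $\eps>0$, each pending kick of type $k$ leaves its pool at rate $\kappa_k/\eps$.
\item If $\eps=0$, pending kicks are delivered one after the other in zero time. The next one has type $k$ with probability proportional to $\kappa_kH_k$. The cascade is finite, because a neuron fires at most once in it.
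\end{itemize}

\subsection{A neuron driven by a clock}\label{sec:driven}

Fix a population $a$ and a clock $U$. A neuron has one kick channel for each $k$ with $\post(k)=a$, with cumulative intensity $V_j=U_k$. It also has an external kick channel with $V_j=\nu_aT$, and a recovery channel with $V_j=\gamma_aT$.

Its \emph{noise} $\zeta$ consists of an initial state with law $\mu_0^a$ and one unit Poisson process $\Pi_j$ per channel, all independent. Channel $j$ rings at the times $\inf\{u:V_j(u)\ge e\}$, $e\in\Pi_j$. Simultaneous rings are processed in a fixed order. A ring of the recovery channel moves $\partial$ to $v_a$ and does nothing to other states. Between rings, $\mathrm dv=-g_av\dd T$. We call the resulting state $X_\sigma(\zeta,U)$, and we let $\mu_\sigma^a[U]$ be its law.

Let $S_t$ be the semigroup of leak and recovery. Conditioning on the kicks gives
\begin{equation}\label{eq:dyson}
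\mu_\sigma^a=\mathbb E\big[S_{T(\sigma)-t_n}K_{j_n}S_{t_n-t_{n-1}}\cdots K_{j_1}S_{t_1}\mu_0^a\big].
\end{equation}
Here $j_1,\dots,j_n$ are the successive kick channels that ring before $\sigma$, and $t_1\le\dots\le t_n$ are the corresponding values of $T$. Equivalently,
\begin{equation}\label{eq:duhamel}
\mu^a_\sigma=S_{T(\sigma)}\mu^a_0+\sum_j\int_0^\sigma S_{T(\sigma)-T(u)}(K_j-I)\mu^a_u\dd V_j(u),
\end{equation}
where the sum runs over the kick channels. By Gr\"onwall's lemma in total variation, \eqref{eq:duhamel} has only one solution among families of probability measures. We understand \eqref{eq:PDEa} in the same mild sense.

The mean spike count is
\begin{equation}\label{eq:G}
G_a(\sigma)=\int_0^\sigma\Big(\nu_am_a\theta_0+\sum_{\post(l)=a}m_l\theta_l\Big)\dd u .
\end{equation}
With $R_a=\mu^a(\{\partial\})$, counting entries into and exits from $\partial$ gives $\mathrm dG_a=\mathrm dR_a+\gamma_aR_a\dd T$. Therefore
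\begin{equation}\label{eq:Gbound}
G_a(\sigma)-G_a(u)\le1+\gamma_a\big(T(\sigma)-T(u)\big),\qquad u\le\sigma .
\end{equation}

For a signed measure on $\mathbb S$ with density $p$ on $(-\infty,1)$, set
\[
\|\mu\|_1=|\mu|(\mathbb S)+\operatorname*{ess\,sup}_v\,(1+|v|)|p(v)| .
\]
We write $\|\cdot\|_{[0,\sigma]}$ for the supremum norm on $[0,\sigma]$. The following lemma is proved in Section~\ref{sec:pfdriven}.

\begin{lemma}\label{lem:driven}
Fix a population and $\bar\sigma,\Lambda>0$. There is a constant $C$ with the following property. Let $\mu$ and $\tilde\mu$ be driven by any clocks $U$ and $\tilde U$, from initial laws with $\|\cdot\|_1\le\Lambda$. Then, for $u\le\sigma\le\bar\sigma$,
\begin{gather*}
\|\mu_\sigma\|_1\le C,\qquad\|\mu_\sigma-\mu_u\|_0\le C(\sigma-u),\\
\|\mu_\sigma-\tilde\mu_\sigma\|_0\le C\big(\|\mu_0-\tilde\mu_0\|_0+\|U-\tilde U\|_{[0,\sigma]}\big).
\end{gather*}
Moreover, if the density of $\mu_0$ is positive a.e.\ on $(0,1)$, then so is that of every $\mu_\sigma$.
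\end{lemma}

\section{Candidate physical solutions via time change}\label{sec:TC}

We now isolate the finite-dimensional content of Definition~\ref{def:phys}. Section~\ref{sec:abstract} states the abstract problem. Section~\ref{sec:empty} describes its solutions near an empty buffer, and Section~\ref{sec:unique} proves uniqueness.

\subsection{The time-changed problem}\label{sec:abstract}

A square matrix is \emph{Metzler} if its off-diagonal entries are nonnegative. Let $\lambda(A)$ be the largest real part of an eigenvalue of $A$. The matrix is \emph{Hurwitz} if $\lambda(A)<0$. We write $\one$ for the row vector of ones, and we use the following standard facts \cite{BP,Kato}.
\begin{itemize}
\item A Metzler matrix $A$ is Hurwitz if and only if $wA<0$ for some row vector $w>0$. In that case $(-A)^{-1}\ge0$.
\item If $A$ is Metzler and irreducible, then $\lambda(A)$ is an algebraically simple eigenvalue with positive left and right eigenvectors. The other eigenvalues have smaller real parts. We regard $1\times1$ matrices as irreducible.
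\item A simple eigenvalue, its spectral projection and its normalized eigenvectors are locally smooth functions of the matrix.
\item If $\lambda(A)<c$, there is an inner product such that $\langle x,A'x\rangle\le c\|x\|^2$ for all $x$ and all $A'$ near $A$.
\end{itemize}

\begin{definition}\label{def:env}
An \emph{environment} assigns to each clock $U$ a function $s[U]$ with values in $\R_+^d$ and a function $A[U]$ with values in the $d\times d$ Metzler matrices, subject to two conditions.
\begin{enumerate}
\item[(H1)] For each $\bar\sigma$ there is a constant $C$ such that all $(s,A)[U]$ are bounded by $C$ and $C$-Lipschitz on $[0,\bar\sigma]$, and
\[
\|(s,A)[U]-(s,A)[\tilde U]\|_{[0,\sigma]}\le C\|U-\tilde U\|_{[0,\sigma]},\qquad\sigma\le\bar\sigma .
\]
\item[(H2)] There is a fixed partition $\{1,\dots,d\}=\cC\sqcup\cD$, with $\cD$ possibly empty, such that $A_{\cC\cD}=0$ and $A_{\cD\cD}$ is Hurwitz. Whenever $\lambda(A)\ge0$, the block $A_{\cC\cC}$ is irreducible and $s_\cC\ne0$.
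\end{enumerate}
Set
\[
Y[U](\sigma)=\int_0^\sigma\big(s[U]\theta_0+A[U]\theta\big)\dd u .
\]
A clock solves the \emph{buffer problem} if $y=Y[U]$ is nonnegative and \eqref{eq:rule} holds.
\end{definition}

By (H1) and an integration by parts,
\begin{equation}\label{eq:Ylip}
\|Y[U]-Y[\tilde U]\|_{[0,\sigma]}\le C\|U-\tilde U\|_{[0,\sigma]},\qquad\sigma\le\bar\sigma .
\end{equation}

\begin{proposition}\label{prop:env}
The functions $s=\operatorname{diag}(\kappa)\,b(\mu[U])$ and $A=\operatorname{diag}(\kappa)\,(M(\mu[U])-I)$ form an environment. The solutions of its buffer problem are the physical clocks. Moreover, $\lambda(A)<0$ if and only if $\rho(M)<1$.
\end{proposition}

\begin{proof}
By \eqref{eq:G}, $Y[U]$ is the vector \eqref{eq:buffers}. Lemma~\ref{lem:driven} gives (H1).

For (H2), take $\cC$ as in Assumption~\ref{ass}. If $\pre(l)$ is inhibitory, then $m_l=0$. Hence a column $l\in\cD$ of $M$ can be nonzero only if $l$ goes from an excitatory to an inhibitory population. Its nonzero entries then lie in rows $k$ with $\pre(k)$ inhibitory. It follows that $A_{\cC\cD}=0$, and that $A_{\cD\cD}$ is triangular for a suitable ordering, with diagonal entries $-\kappa_k$.

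Under the first alternative of (A3), Lemma~\ref{lem:driven} gives $m_l>0$ for $l\in\cC$ and $m_a>0$ for excitatory $a$. So $s_\cC>0$, and $A_{\cC\cC}$ is irreducible by (A1). Under the second alternative, $\lambda(A)\ge0$ forces $J_km_k\ge1$. Then $m_{\post(k)}=m_k>0$, so $s_k>0$.

Finally, $wA<0$ is equivalent to $w'M<w'$ with $w'=w\operatorname{diag}(\kappa)$. This gives the last claim.
\end{proof}

\subsection{Solutions near an empty buffer}\label{sec:empty}

Fix an environment and a solution of the buffer problem. Write $\lambda(\sigma)=\lambda(A(\sigma))$.

Suppose that $\lambda(\sigma_0)\ge0$. By (H2), for $\sigma$ near $\sigma_0$ the number $\lambda$ is a simple eigenvalue of $A$, and all other eigenvalues have smaller real parts. It has a left eigenvector $\ell=(\ell_\cC,0)$ with $\ell_\cC>0$. It has a right eigenvector $\pi$ with $\pi_\cC>0$ and
\[
\pi_\cD=(\lambda-A_{\cD\cD})^{-1}A_{\cD\cC}\pi_\cC\ge0 .
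\]
We normalize them by $\one\pi=\ell\pi=1$. Near $\sigma_0$, the quantities $\lambda,\ell,\pi$ are Lipschitz functions of $A$, hence of $\sigma$.

\begin{lemma}\label{lem:empty}
\begin{enumerate}
\item[(i)] For a.e.\ $\sigma$ with $y(\sigma)=0$ we have $\lambda(\sigma)\le0$, and the inequality is strict if $\theta_0(\sigma)>0$.
\item[(ii)] If $y(\sigma_0)=0$ and $\lambda(\sigma_0)<0$, then $y=0$ on a right neighborhood of $\sigma_0$. There,
\[
\theta=\theta_0(-A)^{-1}s,\qquad\theta_0=\big(1+|(-A)^{-1}s|\big)^{-1}.
\]
\item[(iii)] The matrix $B=\begin{pmatrix}1&\one\\ s&A\end{pmatrix}$ is invertible whenever $\lambda\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Almost everywhere on $\{y=0\}$ we have $0=y'=s\theta_0+A\theta$. If $\lambda\ge0$, applying $\ell$ gives $(\ell s)\theta_0+\lambda\,\ell\theta=0$. Since $\ell s>0$, we get $\theta_0=0$. If $\lambda>0$, we also get $\theta_\cC=0$, and then $A_{\cD\cD}\theta_\cD=0$. This yields $U'=0$, which is impossible.

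(ii) Choose $w>0$ with $wA\le0$ near $\sigma_0$. Where $y\ne0$, we have $(wy)'=wAy/|y|\le0$. So $y$ stays at zero. The formulas follow from $y'=0$ and $\theta_0+|\theta|=1$.

(iii) Let $(x_0,x)$ belong to the kernel. If $\lambda<0$, then $x=x_0(-A)^{-1}s$, and the first row gives $x_0=0$. If $\lambda=0$, applying $\ell$ gives $x_0=0$. Then $x$ is a multiple of $\pi$, and $\one x=0$ gives $x=0$.
\end{proof}

The next lemma, proved in Section~\ref{sec:pfalign}, controls the direction in which a buffer leaves zero.

\begin{lemma}\label{lem:align}
Suppose that $y(\sigma_0)=0$ and $\lambda(\sigma_0)\ge0$. There are $\delta,C>0$ such that
\[
\Big|\frac{y}{|y|}-\pi\Big|\le C|y|\qquad\text{on }[\sigma_0,\sigma_0+\delta]\cap\{y\ne0\}.
\]
\end{lemma}

\subsection{Uniqueness argument}\label{sec:unique}

\begin{theorem}\label{th:unique}
Two solutions of a buffer problem coincide on any interval $[0,\bar\sigma)$ on which both are defined.
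\end{theorem}

\begin{proof}
Let $U$ and $\tilde U$ be solutions that agree up to some time $\sigma_0$. It suffices to show that they agree slightly beyond it. By (H1), $(y,s,A)$ and $(\tilde y,\tilde s,\tilde A)$ agree at $\sigma_0$. We shift $\sigma_0$ to $0$ and work on an interval $[0,\delta]$, which we shrink as needed. Set
\[
E(\sigma)=\|U-\tilde U\|_{[0,\sigma]},\qquad\Delta=y-\tilde y .
\]
Then $|s-\tilde s|+|A-\tilde A|\le CE$. We shall prove that
\begin{equation}\label{eq:goal}
E(\sigma)\le C\sigma E(\sigma),\qquad\sigma\le\delta,
\end{equation}
which forces $E=0$ near $0$. We proceed in several steps.

\emph{(i) Nonempty buffer.} Suppose that $y(0)\ne0$. Then $\theta_0=\tilde\theta_0=0$ and $|\theta-\tilde\theta|\le C|\Delta|$. So $|\Delta'|\le C(|\Delta|+E)$, and Gr\"onwall's lemma gives $|\Delta|\le C\sigma E$. Integrating $\theta-\tilde\theta$ yields \eqref{eq:goal}. From now on we assume that $y(0)=0$.

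\emph{(ii) Recovering the clock from the buffer.} Suppose that $\lambda(0)\le0$. By Lemma~\ref{lem:empty}(iii), $B^{-1}$ exists and is Lipschitz on $[0,\delta]$. Since $BU'=(1,y')$ and $\tilde B\tilde U'=(1,\tilde y')$, we have
\[
U'-\tilde U'=B^{-1}(0,\Delta')+B^{-1}(\tilde B-B)\tilde U' .
\]
Integrating the first term by parts gives
\begin{equation}\label{eq:recover}
E(\sigma)\le C\|\Delta\|_{[0,\sigma]}+C\sigma E(\sigma).
\end{equation}
If $\lambda(0)<0$, then $\Delta=0$ by Lemma~\ref{lem:empty}(ii), and \eqref{eq:goal} follows. From now on we assume that $\lambda(0)\ge0$. Then $|\lambda-\tilde\lambda|+|\pi-\tilde\pi|\le CE$.

\emph{(iii) Removing the Perron eigenvalue.} Consider a time at which $y\ne0$ and $\tilde y\ne0$. Let $n=\max(|y|,|\tilde y|)$, and let $\theta^*$ be the direction of the smaller of the two buffers. Both vectors are nonnegative, so
\begin{equation}\label{eq:diff}
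\theta-\tilde\theta=\frac{y}{|y|}-\frac{\tilde y}{|\tilde y|}=\frac1n\,(I-\theta^*\one)\Delta .
\end{equation}
By Lemma~\ref{lem:align}, $|\theta^*-\pi|\le C(n+E)$. Since $|\Delta|\le2n$, replacing $\theta^*$ by $\pi$ in \eqref{eq:diff} produces an error $O(|\Delta|+E)$. From $\Delta'=A(\theta-\tilde\theta)+O(E)$ we obtain
\begin{equation}\label{eq:L}
\Delta'=\frac1n\,L\Delta+O(|\Delta|+E),\qquad L=A-\lambda\,\pi\one .
\end{equation}
We have $L\pi=0$, and $L$ and $A$ induce the same map on $\R^d/\R\pi$. So the spectrum of $L$ is that of $A$, with the eigenvalue $\lambda$ replaced by $0$.

\emph{(iv) Critical case $\lambda(0)=0$.} On $[0,\delta]$, zero is a simple eigenvalue of $L$, and the other eigenvalues have negative real parts. Let $P(\sigma)$ be the spectral projection for the eigenvalue zero. It is Lipschitz in $\sigma$, and $L-P$ is Hurwitz. Fix an inner product such that $\langle x,(L-P)x\rangle\le0$ on $[0,\delta]$, and define
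\[
\langle x,x'\rangle_\sigma=\langle Px,Px'\rangle+\langle(I-P)x,(I-P)x'\rangle .
\]
This is a Lipschitz family of uniformly equivalent inner products, and $\langle x,Lx\rangle_\sigma\le0$ for all $x$. We claim that, almost everywhere,
\begin{equation}\label{eq:oneside}
\langle\Delta,\Delta'\rangle_\sigma\le C|\Delta|\,(|\Delta|+E).
\end{equation}
If both buffers are nonzero, this follows from \eqref{eq:L}. If both vanish, it is trivial.

Suppose that $\tilde y=0$ and $y\ne0$. At almost every such time, $\tilde y'=0$, and $\tilde\lambda\le0$ by Lemma~\ref{lem:empty}(i). Hence $\lambda\le CE$. By Lemma~\ref{lem:align},
\[
\Delta'=A\theta=\lambda\pi+O(|\Delta|),\qquad\Delta/|\Delta|=\pi+O(\delta).
\]
For small $\delta$, the second relation gives $\langle\Delta,\pi\rangle_\sigma\ge0$, and \eqref{eq:oneside} follows. The case $y=0$, $\tilde y\ne0$ is treated in the same way, with $\tilde\lambda$ and $\tilde\pi$.

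Let $\|\cdot\|_\sigma$ be the norm of $\langle\cdot,\cdot\rangle_\sigma$. The function $\sigma\mapsto\|\Delta(\sigma)\|_\sigma$ is Lipschitz. By \eqref{eq:oneside}, its derivative is at most $C(\|\Delta\|_\sigma+E)$ a.e. Therefore $|\Delta|\le C\sigma E$, and \eqref{eq:recover} gives \eqref{eq:goal}.

\emph{(v) Supercritical case $\lambda_0=\lambda(0)>0$.} By Lemma~\ref{lem:empty}(i), both buffers are nonzero a.e.\ on $[0,\delta]$. So $\theta_0=\tilde\theta_0=0$. Lemma~\ref{lem:align} shows that $y'$ and $\tilde y'$ are both equal to $\lambda_0\pi(0)+O(\sigma)$. Hence
\[
n=\lambda_0\sigma+O(\sigma^2),\qquad\Delta=O(\sigma^2).
\]
All eigenvalues of $L(0)$ have real parts smaller than $\lambda_0$. By \eqref{eq:L}, there are a Euclidean norm and $\alpha\in(0,1)$ such that, for small $\delta$,
\[
\|\Delta\|'\le\frac\alpha\sigma\|\Delta\|+CE .
\]
Thus $(\sigma^{-\alpha}\|\Delta\|)'\le C\sigma^{-\alpha}E$, and $\sigma^{-\alpha}\|\Delta\|\to0$ as $\sigma\downarrow0$. It follows that $|\Delta|\le C\sigma E$. Then \eqref{eq:diff} gives $|\theta-\tilde\theta|\le CE$, and integration yields \eqref{eq:goal}.
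\end{proof}

\section{Regularization via positive synaptic time scales}\label{sec:reg}

In Section~\ref{sec:exist} we solve the problem with $\eps>0$, and we show that all approximate solutions converge to the same limit. In Section~\ref{sec:back} we return to physical time.

\subsection{Existence and stability}\label{sec:exist}

For $\eps>0$ and $y\in\R^d$, let
\[
\vartheta_\eps(y)=\frac{(\eps,y^+)}{\eps+|y^+|}\in\R_+^{1+d},
\]
where the positive part is taken componentwise. For $y\in\R_+^d$, let $\vartheta_0(y)=(0,y/|y|)$ if $y\ne0$, and $\vartheta_0(0)=(1,0)$.

\begin{proposition}\label{prop:eps}
For every environment and every $\eps>0$, there is a unique clock $U^\eps$ such that $(U^\eps)'=\vartheta_\eps(Y[U^\eps])$. It satisfies $Y[U^\eps]\ge0$.
\end{proposition}

\begin{proof}
The map $\Gamma U=\int_0^{\cdot}\vartheta_\eps(Y[U])\dd u$ sends clocks to clocks. Since $\vartheta_\eps$ is Lipschitz, \eqref{eq:Ylip} gives
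\[
\|\Gamma U-\Gamma\tilde U\|_{[0,\sigma]}\le C_\eps\int_0^\sigma\|U-\tilde U\|_{[0,u]}\dd u,\qquad\sigma\le\bar\sigma .
\]
Picard iteration yields a unique fixed point. Wherever $y_k<0$ we have $\theta_k=0$, so $y_k'\ge0$ because $A$ is Metzler. Hence $y_k$ never becomes negative.
\end{proof}

\begin{proposition}\label{prop:stab}
Every buffer problem has a unique solution $U$. Moreover, let $U^n$ be clocks, let $y^n:\R_+\to\R_+^d$ be measurable, and let $\eps_n\ge0$ tend to zero. Suppose that
\[
(U^n)'=\vartheta_{\eps_n}(y^n)\ \text{ a.e. on }\{y^n\ne0\},\qquad y^n-Y[U^n]\to0\ \text{ locally uniformly}.
\]
Then $U^n\to U$ and $y^n\to Y[U]$ locally uniformly.
\end{proposition}

\begin{proof}
By the Arzel\`a--Ascoli theorem, every subsequence of $(U^n)$ has a further subsequence that converges locally uniformly to a clock $U$. Along it, $y^n\to y=Y[U]$ locally uniformly by \eqref{eq:Ylip}, so $y\ge0$. On a compact interval contained in $\{y\ne0\}$, the functions $\vartheta_{\eps_n}(y^n)$ converge uniformly to $(0,y/|y|)$. So $U$ solves the buffer problem.

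Applied to the clocks of Proposition~\ref{prop:eps}, this proves existence. Theorem~\ref{th:unique} gives uniqueness, and hence the convergence of the whole sequence.
\end{proof}

\subsection{Return to physical time}\label{sec:back}

We use the following elementary fact. Suppose that $T^n\to T$ locally uniformly and that $\Phi(t)<\infty$. Then the associated functions $\Phi^n$ satisfy
\begin{equation}\label{eq:inverse}
\Phi(t^-)\le\liminf_n\Phi^n(t)\le\limsup_n\Phi^n(t)\le\Phi(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:wp}]
Propositions~\ref{prop:env} and~\ref{prop:stab} give a unique physical clock.

(i) Since $y\ge0$, \eqref{eq:Gbound} yields $U_k\le J_k(1+\gamma_{\pre(k)}T)$. Therefore
\begin{equation}\label{eq:Tlower}
\sigma=T+\sum_kU_k\le C\big(1+T(\sigma)\big),
\end{equation}
and $\Phi$ is finite everywhere. We have $y(\Phi(t))=0$, because otherwise $T$ would be constant to the right of $\Phi(t)$. So $U_k(\Phi(t))=J_kF_{\pre(k)}(t)$, and summing over $k$ gives the formula for $\Phi$. The bound on the jumps follows from \eqref{eq:Gbound}.

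(ii) Let $(\mu,z)$ be a classical solution on $[0,t^*)$. Let $T$ be the inverse of $t\mapsto t+\int_0^t|z|$, and set $U_k=\int_0^Tz_k$. The time-changed laws solve \eqref{eq:duhamel}, and $z=b+Mz$ means that $Y[U]=0$. So $U$ solves the buffer problem on its interval of definition, and Theorem~\ref{th:unique} applies.

(iii) Let $Z=\{\sigma:y(\sigma)=0,\ \lambda(\sigma)<0\}$. By Lemma~\ref{lem:empty}(ii), each point of $Z$ is the left endpoint of an interval contained in $Z$. So $Z$ differs from its interior $Z^\circ$ by a countable set. By \eqref{eq:rule} and Lemma~\ref{lem:empty}(i), $T'=0$ a.e.\ outside $Z^\circ$. On $Z^\circ$, the derivative $T'$ is positive and continuous. Hence $T(Z^\circ)$ is open and has full measure. On this set, $z=\theta/\theta_0=(I-M)^{-1}b$, and \eqref{eq:PDEa} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}(ii)]
Make the change of variables $\sigma=t+\int_0^t|z|$ and $y=\eps z$. It turns \eqref{eq:PDE} into the equation of Proposition~\ref{prop:eps}, and it is invertible because $\theta_0>0$. The bound \eqref{eq:Tlower} holds for $U^\eps$ by the same proof, so the solution is global. By Proposition~\ref{prop:stab}, $U^\eps\to U$ locally uniformly. We conclude by \eqref{eq:inverse} and Lemma~\ref{lem:driven}.
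\end{proof}

\section{Validation of physical solutions as large-network limits}\label{sec:limit}

Section~\ref{sec:netTC} writes the finite network in the changed time, where all rates per neuron are bounded. Section~\ref{sec:conv} shows that its clock is an approximate solution of the buffer problem.

\subsection{The network in the changed time}\label{sec:netTC}

Give each neuron an independent noise $\zeta_i^a$ as in Section~\ref{sec:driven}. We construct a random clock $U^N$ and the pools from one event to the next, by setting
\begin{equation}\label{eq:netclock}
y_k^N=\frac{\kappa_kH_k}{N},\qquad(U^N)'=\vartheta_{\eps_N}(y^N).
\end{equation}
Neuron $i$ of population $a$ has state $X_\sigma(\zeta_i^a,U^N)$. Each ring of a channel of type $k$ removes one kick from pool $k$. Each spike adds independent Poisson numbers of kicks to the pools, as before. This is the random time change representation of a Markov process \cite[Chapter~6]{EK}. Kicks of type $k$ are delivered at total rate $N\theta^N_k$, while leak, recovery and external input run at speed $\theta^N_0$.

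If $\eps_N>0$, then $N\theta_k^N/\theta_0^N=\kappa_kH_k/\eps_N$. So this process is the network of Section~\ref{sec:finite} with all rates multiplied by $\theta_0^N$. If $\eps_N=0$, it is that network with exponential holding times inserted between the deliveries of a cascade.

Almost surely, $T^N$ is unbounded. Otherwise there would be finitely many recoveries, hence finitely many spikes and deliveries, and all components of $U^N$ would be bounded. The network at physical time $t$ is thus the changed process at time $\Phi^N(t)=\sup\{\sigma:T^N(\sigma)\le t\}$.

\subsection{Convergence through bursts}\label{sec:conv}

The clock $U^N$ depends on all the noises. We handle this dependence with the following lemma, proved in Section~\ref{sec:pfulln}.

\begin{lemma}\label{lem:ulln}
For every population $a$ and every $\bar\sigma$, almost surely,
\[
\sup_U\ \sup_{\sigma\le\bar\sigma}\Big\|\frac1N\sum_{i=1}^N\delta_{X_\sigma(\zeta_i^a,U)}-\mu^a_\sigma[U]\Big\|_0\longrightarrow0,
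\]
where the first supremum runs over all clocks.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:limit}(i)]
Let $\mu^N_\sigma$ be the empirical measures in the changed time, and let $NG_a^N$ be the spike counts. Let $\widehat G_a^N$ be the right-hand side of \eqref{eq:G}, evaluated with $\mu^N$ and $U^N$. The processes
\[
G_a^N-\widehat G_a^N\qquad\text{and}\qquad y_k^N-\kappa_k\big(J_k\widehat G^N_{\pre(k)}-U_k^N\big)
\]
are martingales. Their jumps occur at rate $O(N)$ and have second moments $O(N^{-2})$, uniformly in $\eps_N$. By Doob's inequality, they tend to zero locally uniformly, in probability.

By Lemma~\ref{lem:ulln}, $\mu^N-\mu[U^N]$ tends to zero in $\|\cdot\|_0$, locally uniformly in $\sigma$. Since $m_a$ and $m_k$ are masses of intervals, $\widehat G_a^N-G_a[U^N]$ also tends to zero. Hence
\[
y^N-Y[U^N]\to0,\qquad G^N_a-G_a[U^N]\to0
\]
locally uniformly, in probability.

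Every subsequence has a further subsequence along which these limits hold almost surely. Along it, \eqref{eq:netclock} and Proposition~\ref{prop:stab} give $U^N\to U$. Lemma~\ref{lem:driven} and \eqref{eq:G} then give $\mu^N\to\mu[U]$ and $G^N_a\to G_a[U]$, locally uniformly. If $t$ is not a burst time, then $\Phi^N(t)\to\Phi(t)$ by \eqref{eq:inverse}. The result follows because $\mu[U]$ and $G_a[U]$ are continuous in $\sigma$.
\end{proof}

\section{Complementary results}\label{sec:comp}

Section~\ref{sec:periodic} constructs solutions with infinitely many bursts. Section~\ref{sec:kappa} shows that the synaptic speeds matter in the limit. Section~\ref{sec:tikhonov} records a consequence for ordinary differential equations.

\subsection{Periodic solutions with bursts}\label{sec:periodic}

Consider one excitatory population with one synapse type, $\kappa=1$, and reset value $v_r$. Both kick maps are $v\mapsto v+h$. This is \eqref{eq:OKS} with leak rate $g$ and a refractory state.

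We use the total number of kicks $\tau=\nu T+U_1$ as the time variable. It is a bi-Lipschitz function of $\sigma$. In this variable, kicks arrive at unit rate, and
\[
G'=m,\qquad y=JG-\tau+\nu T .
\]
Since $y\ge0$ and $T$ grows only when $y=0$, Skorokhod's lemma gives
\begin{equation}\label{eq:sup}
\nu T(\tau)=\sup_{u\le\tau}\big(u-JG(u)\big).
\end{equation}

\begin{theorem}\label{th:periodic}
Assume that $v_r+h<1$, and let $\eta\in(0,1)$. There is $J_0$, depending only on $\eta,\nu,g,h$, with the following property. If $J\ge J_0$ and $\gamma\ge8J\nu\log(4/\eta)$, there is a time-periodic physical solution for which $F$ has a jump of size at least $1-\eta$ in every period.
\end{theorem}

\begin{proof}
Set
\[
\tau_1=\frac1{4J},\qquad\tau_2=\min\Big(\frac{\nu h}g,\frac\eta2\Big),\qquad\Lambda=\frac{(1+\tau_2)\gamma}{gv_r}.
\]
Let $n=\lceil1/h\rceil+1$, and let $q(u)$ be the probability that a Poisson variable of mean $u$ is at least $n$. We take $J$ large enough that $\tau_2\ge2\tau_1$ and $J/4>\tau_2$.

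Let $\mathcal S$ be the set of laws on $[0,1)\cup\{\partial\}$ whose restriction to $[0,1)$ has mass at most $1/(4J)$ and density at most $\Lambda$. This set is convex, and it is compact for $\|\cdot\|_0$. Consider the physical solution started from $\mu_0\in\mathcal S$. We proceed in four steps.

\emph{(i) Recovery.} Since $v_r<1-h$, a neuron in $[1-h,1)$ either was not refractory initially or has received a kick. So $m\le1/(4J)+\tau\le1/(2J)$ for $\tau\le\tau_1$. By \eqref{eq:sup}, $T(\tau_1)\ge1/(8J\nu)$. Hence the recovery channel of a neuron rings before $\tau_1$ with probability at least $1-\eta/4$.

Up to any time $\tau$ with $gT(\tau)\le h$, the leak lowers a voltage by at most $h$ in total. Then $n$ kicks suffice to make a nonrefractory neuron fire. Kicks are independent of the recovery channel, so
\begin{equation}\label{eq:Glower}
G(\tau)\ge(1-\eta/4)\,q(\tau/2)\qquad\text{if }\tau\ge\tau_2\text{ and }gT(\tau)\le h .
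\end{equation}

\emph{(ii) Burst.} For large $J$ we have $\frac J2q(\tau/2)>\tau$ on $[\tau_2,J/4]$. Indeed, this holds wherever $q(\tau/2)>1/2$, and the remaining values of $\tau$ lie in a fixed compact subset of $(0,\infty)$.

Let $\tau^*$ be the first zero of $y$ in $[\tau_2,\infty)$. It is finite because $T$ is unbounded. On $[\tau_2,\tau^*]$, the function $T$ is constant and equal to $t^*=T(\tau_2)$, and
\[
\frac1{8J\nu}\le t^*\le\frac{\tau_2}\nu\le\frac hg .
\]
So \eqref{eq:Glower} holds on this interval. Since $y\ge JG-\tau$, it follows that $\tau^*>J/4$. For large $J$, the jump of $F$ at $t^*$ is at least
\[
G(\tau^*)-G(\tau_2)\ge(1-\eta/4)\,q(J/8)-\tau_2\ge1-\eta .
\]

\emph{(iii) Return to $\mathcal S$.} Kicks do not increase the supremum of the density. On laws, $S_t$ changes this supremum from $x$ to at most $e^{gt}(x+\gamma/(gv_r))$; see Section~\ref{sec:pfdriven}. By \eqref{eq:dyson}, the density at $\tau_2$ is therefore at most
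\[
e^h\Big(\Lambda+\frac{(1+\tau_2)\gamma}{gv_r}\Big)=2e^h\Lambda .
\]
There is no leak and no recovery on $[\tau_2,\tau^*]$. On this interval, both the nonrefractory mass and the supremum of the density are multiplied by at most $1-q(J/4-\tau_2)$. For large $J$, this factor is at most $1/(4J)$, and $2e^h\le4J$. Hence $\mu_{\tau^*}\in\mathcal S$.

In particular, $Jm\le1/4$ at $\tau^*$. By Lemma~\ref{lem:empty}(ii), $T$ increases strictly just after $\tau^*$. Thus $\bar\mu_{t^*}=\mu_{\tau^*}$.

\emph{(iv) Fixed point.} We show that $\mu_0\mapsto\mu_{\tau^*}$ is continuous on $\mathcal S$. Let $\mu_0^j\to\mu_0$. By Lemma~\ref{lem:driven}, the corresponding physical clocks satisfy the hypotheses of Proposition~\ref{prop:stab} for the environment of $\mu_0$, with all $\eps_j=0$. So the clocks, buffers and laws converge locally uniformly, also in the variable $\tau$.

Since $y>0$ on $[\tau_2,\tau^*)$, we get $\liminf\tau_j^*\ge\tau^*$. If $\tau>\tau^*$, then $T(\tau)>T(\tau_2)$. The same inequality holds for $T^j$ when $j$ is large, which forces $\tau_j^*\le\tau$. So $\tau_j^*\to\tau^*$, and continuity follows.

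Schauder's theorem provides $\mu_0\in\mathcal S$ with $\mu_{\tau^*}=\mu_0$. The buffer is empty at $\tau^*$, so uniqueness shows that the solution has period $t^*$.
\end{proof}

\subsection{Synaptic speeds affect the size of a burst}\label{sec:kappa}

Multiplying all the $\kappa_k$ by one constant does not change Definition~\ref{def:phys}. The next example shows that their ratios do matter. For a different class of sparse networks, the sensitivity of fast-synapse limits to the order of excitation and inhibition is studied by Song \cite{Song}.

Take an excitatory population $\mathsf e$ and an inhibitory population $\mathsf i$. Type $1$ goes from $\mathsf e$ to $\mathsf e$, and type $2$ from $\mathsf e$ to $\mathsf i$. These kicks and the external kicks have the map $v\mapsto v+h$, with $0<h<1$. Type $3$ goes from $\mathsf i$ to $\mathsf e$, with the map $v\mapsto v-h'$. Let all $J_k$ equal $J=20$, and let $\kappa_1=\kappa_2=1$. Choose $h'$ so large that a Poisson variable of mean $J$ is at least $h'/h-1$ with probability at most $J^{-2}$. Both initial laws are uniform on $[1-h,1)$.

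\begin{proposition}\label{prop:kappa}
In this network, $F_{\mathsf e}(0)<1/5$ if $\kappa_3\ge400$, and $F_{\mathsf e}(0)>1/2$ if $\kappa_3\le1/40$.
\end{proposition}

\begin{proof}
Initially $\lambda=19>0$, so $\Phi(0)>0$ by Lemma~\ref{lem:empty}(i). We work on $[0,\Phi(0)]$, where $T=0$.

We have $U_1-U_2=y_2-y_1$. Where this quantity is nonzero, its derivative is $(y_1-y_2)/|y|$, which has the opposite sign. So $U_1=U_2=:u$. Moreover, $u\le JG_{\mathsf e}\le J$ and $G_{\mathsf i}=1-e^{-u}$.

An excitatory neuron in $[1-h,1)$ has either received no kick, or received an inhibitory kick and at least $h'/h-1$ excitatory ones. Hence
\[
\mathrm dG_{\mathsf e}=m_1\dd u,\qquad e^{-u-U_3}\le m_1\le e^{-u-U_3}+J^{-2}.
\]

Suppose that $\kappa_3\ge J^2$, and set $D=JG_{\mathsf i}-U_3=y_3/\kappa_3$. Where $y\ne0$,
\[
|y|\,D'=Je^{-u}y_2-\kappa_3D\le J^2-\kappa_3D .
\]
So $D\le1$, that is, $U_3\ge J(1-e^{-u})-1$. Therefore
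\[
F_{\mathsf e}(0)\le e\int_0^\infty e^{-u-J(1-e^{-u})}\dd u+\frac1J\le\frac{e+1}{20}<\frac15 .
\]

Suppose now that $\kappa_3\le1/(2J)$. As long as $u\le1$ and $U_3\le1$, we have
\[
y_1\ge(Je^{-2}-1)u\ge u,\qquad y_3\le\kappa_3Ju\le u/2 .
\]
Also $u>0$ for $\sigma>0$, because $\sigma=2u+U_3\le(2+J)u$. Hence $y\ne0$ and $\theta_3\le\theta_1/2$, so $U_3\le u/2$. Since $y(\Phi(0))=0$, the variable $u$ reaches $1$ before $\Phi(0)$. Thus $F_{\mathsf e}(0)\ge\int_0^1e^{-3u/2}\dd u>1/2$.
\end{proof}

\subsection{A singular limit without transversality}\label{sec:tikhonov}

Sections~\ref{sec:TC} and~\ref{sec:exist} apply to any environment. Consider the system
\begin{equation}\label{eq:ode}
\dot x=f_0(x)+\sum_{k=1}^dz_kf_k(x),\qquad\eps\dot z=s(x)+A(x)z,\qquad x(0)=x_0,\quad z(0)=0,
\end{equation}
with $x$ in a Euclidean space. Assume that the coefficients are bounded and Lipschitz, that $s\ge0$, that $A$ is Metzler, and that (H2) holds at every $x$.

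Tikhonov's theorem describes the limit $\eps\downarrow0$ while $A(x)$ is Hurwitz. Classical results on the exchange of stability, such as \cite{LS}, require nondegenerate crossings. The next statement has neither restriction. For a clock $U$, let $x[U]$ solve $\mathrm dx=\sum_{j=0}^df_j(x)\dd U_j$ with $x(0)=x_0$.

\begin{corollary}
The buffer problem for $(s,A)(x[U])$ has a unique solution $U$. At every $t$ with $\Phi(t^-)=\Phi(t)<\infty$, the solution of \eqref{eq:ode} satisfies $x^\eps(t)\to x[U](\Phi(t))$ as $\eps\downarrow0$.
\end{corollary}

\begin{proof}
The functions $f_j(x[\tilde U])$ are Lipschitz in $\sigma$. An integration by parts gives
\[
|x[U]-x[\tilde U]|(\sigma)\le C\int_0^\sigma|x[U]-x[\tilde U]|\dd u+C\|U-\tilde U\|_{[0,\sigma]} .
\]
So (H1) holds by Gr\"onwall's lemma. Setting $\sigma=t+\int_0^t|z|$ and $y=\eps z$ turns \eqref{eq:ode} into the equation of Proposition~\ref{prop:eps}. We conclude by Proposition~\ref{prop:stab} and \eqref{eq:inverse}.
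\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Estimates for the driven neuron}\label{sec:pfdriven}

\begin{proof}[Proof of Lemma~\ref{lem:driven}]
We drop the index $a$ and write $v_r$ for the reset value.

\emph{(i) The operators.} Let $\mu$ be a signed measure with mass $R$ at $\partial$ and density $p$, extended by zero on $[1,\infty)$. Then $S_t\mu(\{\partial\})=Re^{-\gamma t}$ and, for $x\le1$,
\[
S_t\mu((-\infty,x))=\int_{-\infty}^{xe^{gt}}p\dd v+R\big(1-e^{-\gamma(t-w_x)^+}\big).
\]
Here $w_x=g^{-1}(\log(v_r/x))^+$ for $x>0$, and $w_x=\infty$ for $x\le0$. The first term has density $e^{gt}p(e^{gt}x)$, and its derivative in $t$ is bounded by $g\|\mu\|_1$. The second term is $\gamma|R|$-Lipschitz in $t$. Its density is supported in $[0,v_r]$ and bounded by $|R|\gamma e^{gt}/(gv_r)$.

A kick operator $K$ changes the density into $\beta^{-1}p(\phi^{-1}(v))$ on $(-\infty,1)$, and it moves the mass of an interval to $\partial$. Hence, for $i=0,1$ and $t,t'\le\bar\sigma$,
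\begin{equation}\label{eq:ops}
\|S_t\mu\|_i+\|K\mu\|_i\le C\|\mu\|_i,\qquad\|(S_t-S_{t'})\mu\|_0\le C|t-t'|\,\|\mu\|_1 .
\end{equation}

\emph{(ii) Bounds for one clock.} In \eqref{eq:dyson}, the number $n$ of kicks is Poisson with mean at most $(1+\nu)\bar\sigma$. So \eqref{eq:ops} gives $\|\mu_\sigma\|_1\le\Lambda\,\mathbb E[C^{2n+1}]$, which is bounded. Writing \eqref{eq:duhamel} from time $u$ and using \eqref{eq:ops}, we get $\|\mu_\sigma-\mu_u\|_0\le C(\sigma-u)$.

\emph{(iii) Dependence on the clock.} Fix $\sigma$, and let $E=\|U-\tilde U\|_{[0,\sigma]}$. Let $W_j(u)$ and $\tilde W_j(u)$ be the integrands in \eqref{eq:duhamel} for $\mu$ and $\tilde\mu$. By \eqref{eq:ops} and step (ii),
\[
\|W_j(u)-\tilde W_j(u)\|_0\le C\big(E+\|\mu_u-\tilde\mu_u\|_0\big).
\]
For the same reasons, $\tilde W_j$ is bounded and Lipschitz in $u$ for $\|\cdot\|_0$. We evaluate $\tilde W_j$ on $\{\partial\}$ and on each half-line, and we integrate by parts. This gives
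\[
\Big\|\int_0^\sigma\tilde W_j\dd(V_j-\tilde V_j)\Big\|_0\le CE .
\]
Subtracting the two versions of \eqref{eq:duhamel}, we obtain
\[
\|\mu_\sigma-\tilde\mu_\sigma\|_0\le C\Big(\|\mu_0-\tilde\mu_0\|_0+E+\int_0^\sigma\|\mu_u-\tilde\mu_u\|_0\dd u\Big).
\]
Gr\"onwall's lemma gives the claimed estimate.

\emph{(iv) Positivity.} Let $\phi$ be the external kick map, and let $h=\phi(0)$. Then $0<h<1$, because $h=\phi(1)-\beta>0$. Choose $t_0>0$ such that $h<e^{-gt_0}$ and $\phi(e^{-gt_0})\ge1$. Suppose that the density at time $u$ is positive a.e.\ on $(0,1)$, and that $t=T(\sigma)-T(u)\le t_0$.

The event that no kick arrives in $(u,\sigma]$ shows that the density at $\sigma$ is positive a.e.\ on $(0,e^{-gt})$. This suffices if $t=0$. If $t>0$, consider the event that exactly one kick arrives and that it is external. The physical time $w$ from this kick to $T(\sigma)$ is uniform on $(0,t)$. Given $w$, the density is positive a.e.\ on $(h,1)$ just after the kick, hence on $(h,e^{-gw})$ at time $\sigma$. Integrating over $w$ gives positivity a.e.\ on $(h,1)$.

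The two intervals cover $(0,1)$. The claim follows by iteration.
\end{proof}

\subsection{Alignment with the Perron eigenvector}\label{sec:pfalign}

\begin{proof}[Proof of Lemma~\ref{lem:align}]
We shift $\sigma_0$ to $0$. On $\{y\ne0\}$ we have $y'=Ay/|y|$. The constants below do not change when $\delta$ is decreased.

\emph{(i) The buffer stays in a cone.} We first show that $|y_\cD|\le C|y_\cC|$ on $[0,\delta]$. We may assume that $\cD\ne\emptyset$. Choose a row vector $w>0$, indexed by $\cD$, such that $wA_{\cD\cD}\le-\one$ on $[0,\delta]$. Let $\ell^0=\ell(0)$. Since $A_{\cC\cD}=0$ and $\lambda(0)\ge0$, we have $\ell^0Ay\ge-C\delta|y_\cC|$.

For $Q>0$, set $f=wy_\cD-Q\,\ell^0y$. Where $f>0$, we have $y\ne0$ and $|y_\cD|\ge cQ|y_\cC|$, with $c>0$ independent of $Q$. At almost every such point,
\[
|y|\,f'=wA_{\cD\cC}y_\cC+wA_{\cD\cD}y_\cD-Q\,\ell^0Ay\le(C-cQ+CQ\delta)\,|y_\cC| .
\]
This is nonpositive if $\delta\le c/(2C)$ and $Q=2C/c$. Since $f(0)=0$, we get $f\le0$, which proves the claim. Consequently, $r=\ell y$ satisfies $C^{-1}|y|\le r\le C|y|$.

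\emph{(ii) The direction relaxes at a singular rate.} On $\{y\ne0\}$, set $\xi=y/r-\pi$. By step (i), $\xi$ is bounded, and $\ell\xi=0$. Differentiating gives
\[
r'=\lambda\frac r{|y|}+\ell'y,\qquad\Big(\frac yr\Big)'=\frac1{|y|}(A-\lambda I)\frac yr-\frac yr\,\frac{\ell'y}{r}.
\]
Hence
\[
\xi'=\frac1{|y|}\widehat A\,\xi+O(1),\qquad\widehat A=A-\lambda I-\pi\ell .
\]
The eigenvalues of $\widehat A$ are $-1$ and the numbers $\lambda_j-\lambda$, where $\lambda_j$ runs over the other eigenvalues of $A$. So $\widehat A(0)$ is Hurwitz. For a suitable Euclidean norm and small $\delta$, there are constants $c_1,C_1>0$ such that
\[
\|\xi\|'\le-c_1\frac{\|\xi\|}r+C_1\qquad\text{a.e. on }\{y\ne0\}.
\]

We have $\lambda\ge-C\delta$ and $|y|\le C\delta$ on $[0,\delta]$. So we can shrink $\delta$ to get $r'\ge-c_1/2$. The function $\varphi=\|\xi\|-(2C_1/c_1)r$ then satisfies
\[
\varphi'\le-c_1\frac{\|\xi\|}{r}+2C_1=-\frac{c_1}r\,\varphi .
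\]
Let $\sigma$ belong to a component of $\{y\ne0\}$ with left endpoint $\alpha\ge0$. For $\alpha<u<\sigma$,
\[
\varphi(\sigma)\le\varphi(u)\exp\Big(-c_1\int_u^\sigma\frac1r\Big).
\]
The function $r$ is Lipschitz and vanishes at $\alpha$, so the integral diverges as $u\downarrow\alpha$. Since $\varphi$ is bounded, we get $\varphi(\sigma)\le0$. This means that $|\xi|\le C|y|$.

Finally, $y/|y|=(\pi+\xi)/(1+\one\xi)$, and $1+\one\xi=|y|/r$ is bounded below. The lemma follows.
\end{proof}

\subsection{Uniform law of large numbers}\label{sec:pfulln}

\begin{proof}[Proof of Lemma~\ref{lem:ulln}]
We follow the compactness argument of Wald \cite{Wald}. Let $\Omega$ be the set of triples $\omega=(U,\sigma,x)$, where $U$ is a clock restricted to $[0,\bar\sigma]$, $\sigma\in[0,\bar\sigma]$ and $x\in[-\infty,1]$. With the uniform topology on clocks, $\Omega$ is a compact metrizable space. The function
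\[
f(\zeta,\omega)=\mathbb 1\{X_\sigma(\zeta,U)\in(-\infty,x)\}
\]
is jointly Borel. So its suprema over balls of $\Omega$ are measurable for the completed $\sigma$-field. The value $x=1$ also accounts for the mass at $\partial$.

Fix $\omega$. Almost surely, the following three statements hold.
\begin{itemize}
\item No point of $\Pi_j$ equals $V_j(\sigma)$, or one of the countably many values that $V_j$ takes on a flat interval. So for $\omega'$ near $\omega$ the same points ring, and their ring times are continuous at $\omega$.
\item These ring times are distinct, since they form independent Poisson processes with diffuse intensities. So their order is the same for $\omega'$ near $\omega$.
\item No kick sends the voltage exactly to $1$, and the final voltage differs from $x$. Indeed, given the kick times, the laws of the states just before the kicks and at time $\sigma$ are products of the form appearing in \eqref{eq:dyson}. They have densities on $(-\infty,1)$.
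\end{itemize}
By induction over the rings, the same kicks cause spikes for all $\omega'$ near $\omega$, and the final state is continuous at $\omega$. Hence $f(\zeta,\cdot)$ is almost surely constant near $\omega$.

Let $\eta>0$. By dominated convergence, each $\omega$ has a ball $\mathcal B$ around it such that
\[
\mathbb E\Big[\sup_{\mathcal B}f(\zeta,\cdot)-\inf_{\mathcal B}f(\zeta,\cdot)\Big]\le\eta .
\]
Cover $\Omega$ by finitely many such balls, and apply the strong law of large numbers to the corresponding suprema and infima. Almost surely,
\[
\limsup_{N\to\infty}\ \sup_{\omega\in\Omega}\Big|\frac1N\sum_{i=1}^Nf(\zeta_i^a,\omega)-\mathbb Ef(\zeta,\omega)\Big|\le\eta .
\]
Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A.~Berman and R.~J. Plemmons. \emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM, 1994.

\bibitem{CCP} M.~J. C\'aceres, J.~A. Carrillo and B.~Perthame. Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states. \emph{J. Math. Neurosci.} 1 (2011), article 7.

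\bibitem{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} 125 (2015), 2451--2492.

\bibitem{DP} R.~E.~L. DeVille and C.~S. Peskin. Synchrony and asynchrony in a fully stochastic neural network. \emph{Bull. Math. Biol.} 70 (2008), 1608--1633.

\bibitem{DPS} R.~E.~L. DeVille, C.~S. Peskin and J.~H. Spencer. Dynamics of stochastic neuronal networks and the connections to random graph theory. \emph{Math. Model. Nat. Phenom.} 5 (2010), 26--66.

\bibitem{DZ} L.~DeVille and Y.~Zeng. Synchrony and periodicity in an excitable stochastic neural network with multiple subpopulations. arXiv:1310.8560.

\bibitem{DTXZ} X.~Dou, L.~Tao, Z.~Xue and Z.~Zhou. Resolving the blow-up: a time-dilated numerical framework for multiple firing events in mean-field neuronal networks. arXiv:2603.18475.

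\bibitem{DouZhou} X.~Dou and Z.~Zhou. Dilating blow-up time: a generalized solution of the NNLIF neuron model and its global well-posedness. arXiv:2206.06972.

\bibitem{DG} G.~Dumont and P.~Gabriel. The mean-field equation of a leaky integrate-and-fire neural network: measure solutions and steady states. \emph{Nonlinearity} 33 (2020). arXiv:1710.05596.

\bibitem{DH1} G.~Dumont and J.~Henry. Population density models of integrate-and-fire neurons with jumps: well-posedness. \emph{J. Math. Biol.} 67 (2013), 453--481.

\bibitem{DH2} G.~Dumont and J.~Henry. Synchronization of an excitatory integrate-and-fire neural network. \emph{Bull. Math. Biol.} 75 (2013), 629--648.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1995.

\bibitem{LS} N.~R. Lebovitz and R.~J. Schaar. Exchange of stabilities in autonomous systems. \emph{Stud. Appl. Math.} 54 (1975), 229--260.

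\bibitem{LCY} Y.~Li, L.~Chariker and L.-S. Young. How well do reduced models capture the dynamics in models of interacting neurons? \emph{J. Math. Biol.} 78 (2019), 83--115.

\bibitem{NT} D.~Q. Nykamp and D.~Tranchina. A population density approach that facilitates large-scale modeling of neural networks: analysis and an application to orientation tuning. \emph{J. Comput. Neurosci.} 8 (2000), 19--50.

\bibitem{OKS} A.~Omurtag, B.~W. Knight and L.~Sirovich. On the simulation of large populations of neurons. \emph{J. Comput. Neurosci.} 8 (2000), 51--63.

\bibitem{PT} N.~Papadopoulos and T.~Taillefumier. Physical blowups via buffered time change in a mean-field neural network. arXiv:2508.15961.

\bibitem{RY} A.~V. Rangan and L.-S. Young. Emergent dynamics in a model of visual cortex. \emph{J. Comput. Neurosci.} 35 (2013), 155--167.

\bibitem{Song} T.~Song. Order-sensitive fast-synapse limits in sparse excitatory-inhibitory threshold-reset networks. arXiv:2608.16701.

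\bibitem{TW} T.~Taillefumier and P.~Whitman. Characterization of blowups via time change in a mean-field neural network. arXiv preprint, 2022.

\bibitem{Wald} A.~Wald. Note on the consistency of the maximum likelihood estimate. \emph{Ann. Math. Statist.} 20 (1949), 595--601.

\bibitem{ZNZR} J.~Zhang, K.~Newhall, D.~Zhou and A.~Rangan. Distribution of correlated spiking events in a population-based approach for integrate-and-fire networks. \emph{J. Comput. Neurosci.} 36 (2014), 279--295.

\end{thebibliography}

\end{document}
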